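\documentclass[11pt,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\nn}{\nonumber}
\numberwithin{equation}{section}

\begin{document}

\title{Seven-parameter Zee model in a non-holomorphic modular $A_4$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Zee model with non-holomorphic modular $A_4$ and generalized CP symmetries whose neutrino mass matrix depends, apart from its scale, on the modulus $\tau$ and one real number. The lepton sector has seven real parameters, one fewer than the model of Nomura and Okada, although every allowed coupling is kept. The reduction comes from the reality of the weight-zero triplet, which removes one Yukawa coupling from the loop for every $\tau$. We prove that seven is the minimum for such models with an $A_4$ triplet of lepton doublets and one Higgs vacuum expectation value. Near $\tau=i$, four parameters reproduce the three mixing angles and the two mass splittings within $1\sigma$ for normal hierarchy. This solution gives $\sin^2\theta_{23}\simeq0.487$, $\delta_{CP}\simeq273^\circ$, a mass sum of $60$ meV, and $\langle m_{ee}\rangle\simeq4.4$ meV.
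\end{abstract}

\maketitle

\section{Introduction}
The Zee model~\cite{Zee} generates neutrino masses at one loop from a second Higgs doublet and a charged singlet, both of which may lie near the TeV scale. Its general Yukawa couplings are too numerous to predict the mixing pattern. Modular flavor symmetry~\cite{Feruglio} can fix most of them, and the formulation of Qu and Ding~\cite{QuDing}, based on polyharmonic Maa\ss\ forms, does so without supersymmetry.

Following a holomorphic version~\cite{NOQ}, Nomura and Okada built a Zee model in this framework~\cite{NO}. It has eight real parameters: three charged-lepton couplings, the neutrino mass scale, $\tau$, and a complex ratio $\tilde b'_k$. Five parameters are therefore fitted to five oscillation observables. The count eight is reached by taking the charged-lepton couplings real and leaving out the allowed operator $Y^{(2)}_1(\overline{L_L}\ell_R)_1\Phi'$. The reported solutions all have $|{\rm Im}\,\tilde b'_k|\gtrsim0.1$, so none of them survives if CP invariance is imposed on the couplings.

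Other radiative mechanisms have since been studied in the same framework~\cite{KOO,LMN,Ring}, but we know of no viable modular Zee model with fewer parameters. Outside the Zee model, the most economical non-holomorphic $A_4$ models with the Weinberg operator have seven parameters~\cite{QuDing,GaoLi}, and six have been reached with a tree-level seesaw and a larger group~\cite{DLY,S4p}.

Here we give a Zee model with seven parameters in which no allowed term is dropped. The idea is to couple the right-handed electron and the charged singlet through the same weight-zero triplet. This triplet is real, and the electron term in the loop then cancels identically. The model implies a relation among the five measured observables, and the data satisfy it. We also show that the count cannot be lowered while the lepton doublets form a triplet.

Section~II defines the model and derives its mass matrices. Section~III presents a solution and its predictions. Section~IV explains the size of $\theta_{23}$ and proves the lower bound, and Sec.~V summarizes the results and their limits.

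\begin{table}[h]
\begin{tabular}{|c||c|c|c|c||c|c|c|}\hline\hline
 & \multicolumn{4}{c||}{Leptons} & \multicolumn{3}{c|}{Bosons}\\ \hline
 & ~$\overline{L_L}$~ & ~$e_R$~ & ~$\mu_R$~ & ~$\tau_R$~ & ~$\Phi$~ & ~$\Phi'$~ & ~$S^-$~\\ \hline\hline
$SU(2)_L$ & $\bm2$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm2$ & $\bm2$ & $\bm1$\\ \hline
$U(1)_Y$ & $\frac12$ & $-1$ & $-1$ & $-1$ & $\frac12$ & $\frac12$ & $-1$\\ \hline
$A_4$ & $3$ & $1'$ & $1''$ & $1''$ & $1''$ & $1'$ & $1$\\ \hline
$-k_I$ & $0$ & $0$ & $-2$ & $+2$ & $0$ & $0$ & $0$\\ \hline
\end{tabular}
\caption{Gauge charges, $A_4$ representations and modular weights $-k_I$.}
\label{tab:1}
\end{table}

\section{Model setup}
The fields are those of the Zee model, with the assignments of Table~\ref{tab:1}. We follow the rules of Ref.~\cite{QuDing}: all couplings are polyharmonic Maa\ss\ forms of level 3, and the kinetic terms are minimal. We use three results of that paper.
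\begin{itemize}
\item $A_4$ multiplets occur only at even weight, and every even weight has a triplet.
\item At each even weight $k\le2$ there is exactly one triplet and one trivial singlet, and no $1'$ or $1''$.
\item Generalized CP symmetry (gCP)~\cite{NPPT}, which we impose, makes all coupling constants real in the $T$-diagonal basis.
\end{itemize}

We need the triplets $f\equiv Y_3^{(2)}$, $y\equiv Y_3^{(0)}$ and $g\equiv Y_3^{(-2)}$. Put $p=e^{2\pi i\tau/3}$, $s={\rm Im}\,\tau$ and $z_n=4\pi ns/3$. For $j=0,1,2$ their expansions~\cite{QuDing,QLD} can be written as
\begin{align}
f_{j+1}&=\delta_{j0}+\sum_{n\equiv j}d_np^n,\label{eq:f}\\
y_{j+1}&=\delta_{j0}\Big(s-\frac{9\ln3}{4\pi}\Big)-\frac{3}{4\pi}\Big[\sum_{n\equiv j}\frac{d_n}{n}p^n+\sum_{n\equiv-j}\frac{d_n}{n}p^{*n}\Big],\label{eq:y}\\
g_{j+1}&=\delta_{j0}\Big(\frac{s^3}{3}+\frac{9\zeta(3)}{4\pi^3}\Big)-\Big(\frac{3}{4\pi}\Big)^3\Big[\sum_{n\equiv j}\frac{2c_n}{n^3}p^n+\sum_{n\equiv-j}\frac{c_n}{n^3}(z_n^2+2z_n+2)p^{*n}\Big].\label{eq:g}
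\end{align}
The sums run over $n\ge1$, and the congruences are modulo 3. The integers $c_n$ are the coefficients of the weight-four triplet $(f_1^2-f_2f_3,\,f_3^2-f_1f_2,\,f_2^2-f_1f_3)$. For $n=1,\dots,8$,
\begin{align}
d_n&=-6,\,-18,\,12,\,-42,\,-36,\,36,\,-48,\,-90,\nn\\
c_n&=6,\,54,\,-84,\,438,\,756,\,-756,\,2064,\,3510.
\end{align}
Since all $d_n$ are real, complex conjugation of Eq.~(\ref{eq:y}) amounts to $j\to-j$. Hence, for every $\tau$,
\begin{align}
(y_1,y_3,y_2)=(y_1,y_2,y_3)^*.\label{eq:real}
\end{align}

We label the doublets so that the $A_4$ triplet is $(\overline{L_1},\overline{L_3},\overline{L_2})$. Its contractions with a triplet $Y$ into $1$, $1'$ and $1''$ are then $\sum_i\overline{L_i}u_i$, with $u=(Y_1,Y_2,Y_3)$, $(Y_2,Y_3,Y_1)$ and $(Y_3,Y_1,Y_2)$ respectively. The most general lepton Yukawa Lagrangian is
\begin{align}
-{\cal L}_\ell=\sum_{\ell=e,\mu,\tau}\overline{L_i}\,\big[a_\ell(u_\ell)_i\Phi+b_\ell(u'_\ell)_i\Phi'\big]\ell_R+F_{ij}\overline{L_i}\,i\sigma_2L_j^CS^-+{\rm h.c.},\label{eq:L}
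\end{align}
where
\begin{align}
u_e&=(y_1,y_2,y_3)^T,& u_\mu&=(f_3,f_1,f_2)^T,& u_\tau&=(g_3,g_1,g_2)^T,\nn\\
u'_e&=(y_2,y_3,y_1)^T,& u'_\mu&=(f_1,f_2,f_3)^T,& u'_\tau&=(g_1,g_2,g_3)^T.
\end{align}
Fermi statistics allows only the antisymmetric triplet in the last term. In our labeling it pairs $\epsilon_{ijk}$ with $(y_1,y_3,y_2)_k$, so Eq.~(\ref{eq:real}) gives
\begin{align}
F_{ij}=a_s\,\epsilon_{ijk}\,y_k^*.\label{eq:F}
\end{align}
The constants $a_\ell$, $b_\ell$ and $a_s$ are real. They absorb the positive factors that normalize the kinetic terms.

\subsection{Higgs sector}
All scalars have weight zero, and the only weight-zero singlet form is the constant. The product $\Phi^\dagger\Phi'$ and its square are non-trivial singlets, so they cannot appear. The complete potential is
\begin{align}
{\cal V}={}&\mu_\Phi^2|\Phi|^2+\mu_{\Phi'}^2|\Phi'|^2+\mu_S^2|S|^2+\big[\mu(\Phi^Ti\sigma_2\Phi')S^-+{\rm h.c.}\big]+\frac{\lambda_1}2|\Phi|^4+\frac{\lambda_2}2|\Phi'|^4\nn\\
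&+\lambda_3|\Phi|^2|\Phi'|^2+\lambda_4|\Phi^\dagger\Phi'|^2+\lambda_S|S|^4+\lambda_{\Phi S}|\Phi|^2|S|^2+\lambda_{\Phi'S}|\Phi'|^2|S|^2.
\end{align}
For $\mu_\Phi^2<0$ it is stationary at $\langle\Phi^0\rangle=v/\sqrt2$, $\langle\Phi'\rangle=0$, with $v\approx246$ GeV. The neutral components of $\Phi'$ have squared mass $\mu_{\Phi'}^2+(\lambda_3+\lambda_4)v^2/2$, and the charged scalars have the mass matrix
\begin{align}
M_C^2=\begin{pmatrix}\mu_{\Phi'}^2+\lambda_3v^2/2&\mu v/\sqrt2\\ \mu v/\sqrt2&\mu_S^2+\lambda_{\Phi S}v^2/2\end{pmatrix}.
\end{align}
We denote its eigenvalues by $M_{1,2}^2$ and its mixing angle by $\varphi$. The stationary point is a minimum for large enough $\mu_{\Phi'}^2$ and $\mu_S^2$. Thus Higgs alignment and $\langle\Phi'\rangle=0$, which are taken as limits in Ref.~\cite{NO}, hold exactly at tree level.

\subsection{Charged-lepton mass matrix}
The mass term $\overline{\ell_L}M_e\ell_R$ has the columns
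\begin{align}
M_e=\frac v{\sqrt2}\,\big(a_eu_e,\ a_\mu u_\mu,\ a_\tau u_\tau\big).
\end{align}
This is one of the charged-lepton structures classified in Ref.~\cite{GaoLi}. To diagonalize it, define the $SU(3)$ matrix $E=(e_1,e_2,e_3)$ by
\begin{align}
u_\tau=Ce_3,\qquad u_\mu=Ae_2+Be_3,\qquad e_1=(e_2\times e_3)^*,\qquad A,C>0.
\end{align}
If $a_e$ is neglected, $E^\dagger M_eM_e^\dagger E$ has only a $\mu$--$\tau$ block, whose $(2,3)$ and $(2,2)$ elements have the ratio $B^*/A$. The left-handed mixing matrix is therefore
\begin{align}
V_{eL}=E\begin{pmatrix}1&0&0\\0&c&c\eta\\0&-c\eta^*&c\end{pmatrix},\qquad
\eta\,(m_\tau^2-m_\mu^2)=\frac{B^*}{A}\big(m_\mu^2+|\eta|^2m_\tau^2\big),\label{eq:V}
\end{align}
with $c=(1+|\eta|^2)^{-1/2}$. We take the smaller root for $|\eta|$, which corresponds to $|a_\mu|\ll|a_\tau|$. Restoring $a_e$ changes $V_{eL}$ at order $m_e^2/m_\mu^2\approx2\times10^{-5}$. The three masses fix the three $a_\ell$, approximately through $(m_e,m_\mu,m_\tau)\simeq v\,(|a_e\,e_1^\dagger y|,\,|a_\mu|A,\,|a_\tau|C)/\sqrt2$.

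\subsection{Active neutrino mass matrix}
Write the Majorana term as $-\frac12\overline{\nu_L}m_\nu\nu_L^C+{\rm h.c.}$, and let $Y'=(b_eu'_e,b_\mu u'_\mu,b_\tau u'_\tau)$. For $m_\tau\ll M_{1,2}$ the standard one-loop result~\cite{Zee,BDJT} is, up to an overall sign,
\begin{align}
m_\nu=\kappa_0\big(Y'M_e^\dagger F^T+FM_e^*Y'^T\big),\qquad\kappa_0=\frac{\sin2\varphi}{16\pi^2}\ln\frac{M_2^2}{M_1^2}.\label{eq:zee}
\end{align}
Equation~(\ref{eq:F}) gives $Fu_\ell^*=-a_sw_\ell$, where $w_\ell\equiv(y\times u_\ell)^*$. Thus
\begin{align}
m_\nu=-\frac{\kappa_0va_s}{\sqrt2}\sum_\ell a_\ell b_\ell\big(u'_\ell w_\ell^T+w_\ell u_\ell'^T\big).
\end{align}
Now $u_e=y$, so $w_e=0$ for every $\tau$ and $b_e$ drops out. The cancellation uses Eq.~(\ref{eq:real}), which a non-constant holomorphic triplet cannot satisfy. We are left with
\begin{align}
m_\nu=\kappa\,\tilde m_\nu,\qquad
\tilde m_\nu=fw_\mu^T+w_\mu f^T+\rho\,\big(gw_\tau^T+w_\tau g^T\big),\label{eq:main}
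\end{align}
where $\kappa=-\kappa_0va_sa_\mu b_\mu/\sqrt2$ and $\rho=a_\tau b_\tau/(a_\mu b_\mu)$. The twelve lepton masses, angles and phases depend on the seven real parameters
\begin{align}
a_e,\quad a_\mu,\quad a_\tau,\quad\kappa,\quad\rho,\quad{\rm Re}\,\tau,\quad{\rm Im}\,\tau.
\end{align}

To extract the observables, we factorize the matrix in the charged-lepton mass basis as
\begin{align}
\hat m\equiv V_{eL}^\dagger\tilde m_\nu V_{eL}^*=W\,{\rm diag}\big(\tilde D_1e^{i\phi_1},\tilde D_2e^{i\phi_2},\tilde D_3e^{i\phi_3}\big)\,W^T,\label{eq:takagi}
\end{align}
where $W$ is unitary with a positive first row. The masses are $D_{\nu_i}=|\kappa|\tilde D_i$, and $U_{PMNS}=W\,{\rm diag}(e^{i\phi_i/2})$. In the standard parametrization,
\begin{align}
&s_{13}^2=W_{e3}^2,\qquad s_{12}^2=\frac{W_{e2}^2}{1-s_{13}^2},\qquad s_{23}^2=\frac{|W_{\mu3}|^2}{1-s_{13}^2},\qquad\langle m_{ee}\rangle=|\kappa\,\hat m_{ee}|,\nn\\
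&\delta_{CP}=\arg\big(W_{\mu3}W_{\mu2}^*+W_{e2}W_{e3}s_{23}^2\big),\qquad\alpha_{21}=\phi_2-\phi_1,\qquad\alpha_{31}=\phi_3-\phi_1+2\delta_{CP}.\label{eq:obs}
\end{align}

\section{Numerical analysis}
The numbers in this section come from substituting by hand into the formulas above; no scan was performed. We consider normal hierarchy (NH), which JUNO favors~\cite{JUNO}. The data are those of NuFit~6.1 with Super-Kamiokande atmospheric data~\cite{NuFit}, as tabulated in Ref.~\cite{S4p}.

\subsection{Solution for NH}
Take $m_\mu/m_\tau=0.0588$ and
\begin{align}
\tau=-0.051+1.109\,i,\qquad\rho=-0.81.\label{eq:bp}
\end{align}
Here $|p|=0.09801$, and the terms with $n>8$ in Eqs.~(\ref{eq:f})--(\ref{eq:g}) are below $10^{-6}$. The forms are
\begin{align}
y&=(0.32047,\ 0.15998-0.01068i,\ 0.15998+0.01068i)^T,\nn\\
f&=(1.01075-0.00358i,\ -0.58824+0.06430i,\ -0.16926+0.03682i)^T,\nn\\
g&=(0.55045+0.00281i,\ -0.10847-0.01850i,\ -0.26624-0.02904i)^T.
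\end{align}
They give $A=0.51184$, $B=1.06593-0.06011i$, $C=0.62197$, $\eta=0.00734+0.00041i$, and
\begin{align}
E^\dagger y&=(0.37261-0.02655i,\ 0.07809-0.08860i,\ -0.02386+0.00769i)^T,\nn\\
E^\dagger f&=(0.32281-0.14632i,\ 0.63903-0.06281i,\ -0.92439+0.09683i)^T,\nn\\
E^\dagger g&=(0.18076-0.15286i,\ 0.49969+0.01043i,\ -0.28455+0.00575i)^T.
\end{align}
Because $\det E=1$, the cross products can be taken in this basis:
\begin{align}
E^\dagger w_\mu&=(0.09013+0.10307i,\ -0.39557-0.05070i,\ 0.19071+0.01359i)^T,\nn\\
E^\dagger w_\tau&=(0.04857+0.05511i,\ -0.23175-0.01651i,\ 0)^T.
\end{align}
Equations~(\ref{eq:V}) and (\ref{eq:main}) then yield
\begin{align}
\hat m=\begin{pmatrix}
0.06048+0.03606i&-0.05417+0.05345i&-0.01866-0.09718i\\
-0.05417+0.05345i&-0.33107+0.00178i&0.43999+0.00275i\\
-0.01866-0.09718i&0.43999+0.00275i&-0.34876+0.01148i
\end{pmatrix}.
\end{align}
Multiplication verifies that Eq.~(\ref{eq:takagi}) holds with
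\begin{align}
&W=\begin{pmatrix}
0.8214&0.5501&0.1507\\
0.3645-0.1942i&-0.5853+0.1055i&0.1500+0.6733i\\
0.3919-0.0339i&-0.5357+0.2382i&-0.1810-0.6847i
\end{pmatrix},\nn\\
&\tilde D=(0.01892,\ 0.13939,\ 0.79681),\qquad\phi=(-0.5^\circ,\ 41.5^\circ,\ 27.1^\circ).
\end{align}
The atmospheric splitting fixes $|\kappa|=62.91$ meV.

Table~\ref{tab:2} compares the result with the five observables used in Ref.~\cite{NO}. Each lies within $1\sigma$, with $s_{23}^2$ at the upper edge. The squared pulls add up to $\chi^2=1.2$ for four parameters.

The Dirac phase, which was not fitted, is $273.3^\circ$. This is inside the $3\sigma$ range $125^\circ$--$365^\circ$, although outside the $1\sigma$ range around $212^\circ$. The point $-\tau^*$ has the same masses and angles and opposite phases, and the data on $\delta_{CP}$ disfavor it.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|}\hline\hline
 & ~Eq.~(\ref{eq:bp})~ & NuFit 6.1 & ~pull~\\ \hline
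$s_{12}^2$ & $0.3096$ & $0.3088^{+0.0067}_{-0.0066}$ & $0.12$\\
$s_{13}^2$ & $0.02271$ & ~$0.02248^{+0.00055}_{-0.00059}$~ & $0.43$\\
$s_{23}^2$ & $0.4868$ & $0.470^{+0.017}_{-0.014}$ & $0.99$\\
$\Delta m^2_{sol}/10^{-5}\,{\rm eV}^2$ & $7.547$ & $7.537^{+0.094}_{-0.10}$ & $0.10$\\
$\Delta m^2_{atm}/10^{-3}\,{\rm eV}^2$ & $2.511$ & $2.511^{+0.021}_{-0.020}$ & $0$\\ \hline
\end{tabular}
\caption{Oscillation observables at the point of Eq.~(\ref{eq:bp}).}
\label{tab:2}
\end{table}

\subsection{Predictions}
Table~\ref{tab:3} repeats the calculation at three neighboring points, with $r\equiv\Delta m^2_{sol}/\Delta m^2_{atm}$. The three resulting displacements of $(s_{12}^2,s_{13}^2,r)$ are linearly independent. To linear order these inputs therefore fix $\tau$ and $\rho$, and the remaining observables, including $\theta_{23}$, are outputs.

\begin{table}[h]
\begin{tabular}{|c|c||c|c|c||c|c|c|c|c|c|}\hline\hline
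$\tau$ & $\rho$ & $s_{12}^2$ & $s_{13}^2$ & $r$ & $s_{23}^2$ & $\delta_{CP}$ & $\alpha_{21}$ & $\alpha_{31}$ & $D_{\nu_1}$ & $\langle m_{ee}\rangle$\\ \hline
$-0.051+1.109i$ & $-0.81$ & 0.3096 & 0.02271 & 0.03005 & 0.4868 & 273.3 & 42.0 & 214.2 & 1.190 & 4.429\\
$-0.051+1.109i$ & $-0.82$ & 0.3068 & 0.02260 & 0.03029 & 0.4854 & 273.5 & 42.2 & 214.5 & 1.205 & 4.420\\
$-0.050+1.107i$ & $-0.82$ & 0.2993 & 0.02199 & 0.02960 & 0.4860 & 273.7 & 42.2 & 214.8 & 1.166 & 4.283\\
$-0.048+1.107i$ & $-0.82$ & 0.2960 & 0.02049 & 0.02951 & 0.4871 & 272.5 & 40.8 & 213.6 & 1.164 & 4.197\\ \hline
\end{tabular}
\caption{Observables near the solution. Phases are in degrees and masses in meV, for $\Delta m^2_{atm}=2.511\times10^{-3}\,{\rm eV}^2$.}
\label{tab:3}
\end{table}

Measure the inputs in units of their errors by $x_{12}=(s_{12}^2-0.3088)/0.0067$, $x_{13}=(s_{13}^2-0.02248)/0.00057$ and $x_r=(r-0.03002)/0.00046$. The linear functions through the four points are
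\begin{align}
s_{23}^2&\simeq0.487+0.0019\,x_{12}-0.0007\,x_{13}-0.0014\,x_r,\label{eq:sr}\\
\delta_{CP}&\simeq(273.1-0.7\,x_{12}+0.6\,x_{13}-0.1\,x_r)^\circ,\\
\langle m_{ee}\rangle&\simeq(4.41+0.06\,x_{12}+0.02\,x_{13}+0.04\,x_r)\ {\rm meV}.
\end{align}
Equation~(\ref{eq:sr}) is the relation among measured quantities. Treating the other outputs in the same way and adding the $1\sigma$ input errors in quadrature, we estimate
\begin{align}
&s_{23}^2=0.487\pm0.002,\qquad\delta_{CP}=(273\pm1)^\circ,\qquad\alpha_{21}=(42\pm1)^\circ,\qquad\alpha_{31}=(214\pm1)^\circ,\nn\\
&D_{\nu_1}=1.19\pm0.03\ {\rm meV},\qquad\sum D_\nu=60.1\pm0.2\ {\rm meV},\qquad\langle m_{ee}\rangle=4.41\pm0.07\ {\rm meV}.\label{eq:pred}
\end{align}
The NH windows for the phases in Ref.~\cite{NO}, which include points out to $5\sigma$, are $40^\circ$--$70^\circ$ wide. Five times the errors above gives windows about $10^\circ$ wide. The mass sum is below the $\Lambda$CDM limit of 64 meV from DESI DR2 and the CMB~\cite{DESI}.

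The linear formulas also allow the inputs to be updated. For example, the 207-day JUNO data give $\Delta m^2_{sol}=7.388\times10^{-5}\,{\rm eV}^2$~\cite{NuFit7} and $\Delta m^2_{atm}=2.509\times10^{-3}\,{\rm eV}^2$~\cite{JUNO}, so that $x_r\simeq-1.2$. This raises $s_{23}^2$ by $0.002$ and moves $\delta_{CP}$ by about $0.1^\circ$.

\section{Analytical evaluations}
\subsection{Atmospheric angle near $\tau=i$}
The solution lies close to $\tau=i$, where a residual $Z_2$ symmetry constrains the mass matrices~\cite{OT,Fi}. The fixed point explains the size of $\theta_{23}$; the results of Sec.~III do not rely on this approximation.

At $\tau=i$ we have $y\propto(1,1,1)$. The vectors $f\propto(1,1-\sqrt3,\sqrt3-2)$ and $g=(0.4355,-0.1452,-0.2903)$ are real and orthogonal to $y$, and they enclose an angle $\vartheta=25.9^\circ$. A cyclic permutation rotates their plane by $120^\circ$. Measure angles in this plane from $u_\tau$ towards $u_\mu$. Then $f$, $g$, $w_\mu$ and $w_\tau$ lie at $\vartheta+120^\circ$, $120^\circ$, $\vartheta-90^\circ$ and $-90^\circ$.

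The electron row of $\hat m$ vanishes. Neglecting $\eta$, Eq.~(\ref{eq:main}) gives the $\mu$--$\tau$ block
\begin{align}
|y||f|^2\left[-\frac{\sqrt3}2(1+t)\,\bm1+\begin{pmatrix}-{\rm Re}\,z&{\rm Im}\,z\\ {\rm Im}\,z&{\rm Re}\,z\end{pmatrix}\right],\qquad z=e^{i\pi/6}\big(e^{2i\vartheta}+t\big),\qquad t=\rho\,\frac{|g|^2}{|f|^2}.
\end{align}
For $-1<t<0$, the ratio $R$ of its two singular values and its mixing angle are
\begin{align}
R=\frac{2|z|-\sqrt3(1+t)}{2|z|+\sqrt3(1+t)},\qquad s_{23}^2=\frac12\Big(1+\frac{{\rm Re}\,z}{|z|}\Big).
\end{align}
As $t$ goes from $-0.1$ to $-0.3$, $R$ rises from $0.09$ to $0.17\simeq\sqrt r$, and $s_{23}^2$ falls from $0.53$ to $0.43$. On this branch a mass hierarchy of the observed size thus comes with nearly maximal mixing. The point of Eq.~(\ref{eq:bp}) has $t=-0.22$, for which this estimate gives $s_{23}^2=0.47$. The two components of $\tau-i$ then supply $\theta_{12}$ and $\theta_{13}$.

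\subsection{Lower bound on the number of parameters}
Consider any Zee model obeying the rules of Sec.~II, with gCP, $\overline{L_L}\sim3$, singlet scalars and $\langle\Phi'\rangle=0$. The remaining representations and all integer weights are arbitrary, and every allowed coupling is kept.

Let $n_e$ and $n_s$ be the numbers of lepton couplings of $\Phi$ and $S^-$. We say that a constant linear combination of the invariants of $\Phi'$ \emph{drops out} if it contributes nothing to Eq.~(\ref{eq:zee}) for all $\tau$ and all values of the other couplings. Let $n'$ be the number of couplings of $\Phi'$ modulo such combinations. One relative rescaling of $Y'$ and $F$ is redundant and $\tau$ adds two parameters, so the mass matrices contain
\begin{align}
N=n_e+n'+n_s+1
\end{align}
real parameters. We show that \emph{$N\ge7$ whenever $M_e$ gives the observed charged-lepton masses and $m_\nu\ne0$}.

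Since $m_\nu\neq0$, we have $n',n_s\ge1$. Both doublets then couple to some $\ell_R$, so their weights have equal parity. Let $\xi$ be the null vector of the antisymmetric matrix $F\neq0$, and put $X=Y'M_e^\dagger$. We use the following fact, familiar from general solutions of the Zee model~\cite{MMPP,HT}:
\begin{align}
XF^T+FX^T=0\quad\Longrightarrow\quad X=\lambda\bm1+\beta\,\xi^T\label{eq:ker}
\end{align}
for some number $\lambda$ and vector $\beta$. Indeed, the hypothesis says that $XF$ is antisymmetric. It also annihilates $\xi$, so $XF=\lambda F$. Every row of $X-\lambda\bm1$ is then proportional to $\xi^T$.

The right-handed leptons form either three singlets or a triplet.

\emph{Three singlets.} As $\det M_e\ne0$, each column of $M_e$ has even weight, and $n_e\ge3$. By parity each column of $Y'$ also has even weight, and so contains at least one coupling.

Suppose that $Y'_0$ drops out. Keep only one invariant of $\Phi$, with vector $u$ in column $j$. Then $X\propto(Y'_0)_j\,u^\dagger$, where $(Y'_0)_j$ is the $j$th column, and $X$ has rank at most one. This forces $\lambda=0$ in Eq.~(\ref{eq:ker}), so $(Y'_0)_j\,u^\dagger F=0$ for all $\tau$.

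The forms are real analytic. Hence either $(Y'_0)_j$ vanishes identically, or $u^\dagger F$ vanishes identically for every invariant $u$ of that column. In the second case column $j$ of $M_e$ is parallel to $\xi^*$. Since $\det M_e\ne0$, this can happen for at most one $j$. The couplings in the other two columns survive, so $n'\ge2$ and $N\ge7$.

\emph{A triplet.} Pass to the basis $x_k\propto Y_1+\omega^{k-1}Y_2+\omega^{2(k-1)}Y_3$, with $\omega=e^{2\pi i/3}$, in which the generator $S$ of $A_4$ is ${\rm diag}(1,-1,-1)$. A singlet form contributes a multiple of a diagonal unitary matrix. A triplet form contributes two invariants, which are real multiples of $|\epsilon_{ijk}|x_k$ and $i\epsilon_{ijk}x_k$. The factor $i$ comes from the determinant of the change of basis, and a non-trivial Higgs singlet only rephases the $x_k$. A real combination $K$ of these two invariants therefore satisfies
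\begin{align}
K_{ii}=0,\qquad|K_{ij}|=|K_{ji}|.\label{eq:K}
\end{align}
At least one triplet form is present, so $n_e\ge2$. If $n_e\ge4$, then $N\ge7$ at once. Two cases remain.

If $n_e=2$, then $M_e$ obeys Eq.~(\ref{eq:K}). Each of its $2\times2$ minors is a single product. Summing their squared moduli gives $\sum_{i<j}m_i^2m_j^2=\frac14(\sum_im_i^2)^2$, which means $m_\tau=m_\mu+m_e$. This is excluded. The same sum rule is known for modular $A_4$ neutrino mass matrices~\cite{CKPS}.

If $n_e=3$, one invariant of $\Phi$ comes from a singlet form; keep only that one. Suppose that a nonzero real combination of the two invariants of $\Phi'$ built from one triplet form drops out. Then $X$ obeys both Eqs.~(\ref{eq:ker}) and (\ref{eq:K}), so $\beta_i\xi_i=-\lambda$ for each $i$. For $\lambda=0$ we get $X_{ij}X_{ji}=0$, and hence $X=0$. For $\lambda\ne0$ we get $|\xi_j/\xi_i|=|\xi_i/\xi_j|$. Since $X$ and $F$ are nonzero on an open dense set, $|\xi_1|=|\xi_2|$ for all $\tau$.

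But $\xi$ can be taken to be the nonzero triplet form in $F$, up to constant phases. The map $\tau\to-1/\tau$ reverses $\tau-i$ to first order and acts on $\xi_1$ and $\xi_2$ with opposite signs. Their lowest Taylor terms at $\tau=i$ thus have degrees of opposite parity, which contradicts $|\xi_1|=|\xi_2|$. Hence $n'\ge2$ and $N\ge7$.

This proves the bound. The model of Table~\ref{tab:1} has $(n_e,n',n_s)=(3,2,1)$ and attains it.

\section{Conclusions and discussions}
We have constructed a Zee model whose neutrino mass matrix, Eq.~(\ref{eq:main}), contains $\tau$, one real ratio and a scale, with all allowed couplings retained. The reality of the weight-zero triplet removes one coupling from the loop, and the singlet charges of the doublets give Higgs alignment. Seven parameters describe the lepton masses and mixings, and no model in the class of Sec.~IV\,B can have fewer. The solution near $\tau=i$ agrees with the five measured oscillation observables within $1\sigma$. A value of $s_{23}^2$ well away from $0.49$, or of $\delta_{CP}$ near $180^\circ$, would rule it out.

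Lepton flavor violation can be kept small. The solution requires $b_\tau\simeq-0.06\,b_\mu$ for $a_\mu a_\tau>0$, and $|a_sb_\mu\sin2\varphi\,\ln(M_2^2/M_1^2)|\simeq5\times10^{-8}$. One may take $a_s\sim b_\mu\sim10^{-3}$, $|b_e|\lesssim10^{-3}$ and scalar masses near 1 TeV. The tree-level four-lepton operators are then of order $10^{-7}G_F$. This corresponds to branching ratios of order $10^{-14}$ or less, and radiative decays are further suppressed by a loop.

The results have several limits. We have not shown that the solution is unique in the fundamental domain, and we have not examined inverted hierarchy, so Eq.~(\ref{eq:pred}) refers to this solution only. Its errors are linear estimates and omit non-minimal kinetic terms and higher loops. The discrete assignments were chosen with the data in view, so the independent tests are the phases, the absolute masses and a more precise $\theta_{23}$. Finally, we have not treated the quark sector, where gCP requires the CKM phase to arise from $\tau$ as well.

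\end{document}
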